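# Soft drop groomed jet angularities with recoil at NNLL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groomed jet angularities $\tau_a$ are infrared and collinear safe for $a<2$. With the standard jet axis, their factorization has been restricted to $a<1$, where the recoil from soft radiation is a power correction. We remove this restriction and resum the logarithms of $\tau_a$ at next-to-next-to-leading logarithmic (NNLL) accuracy. One formula covers all $a<2$, all soft drop exponents $\beta\ge0$, and both quark and gluon jets, and it is regular at $a=1$. Its main ingredient is a rapidity evolution kernel that itself depends on rapidity. Through two loops, this kernel is the Collins–Soper kernel averaged over a Lévy stable distribution, plus a finite double-emission integral. We also calculate the one-loop collinear and collinear-soft functions with their full recoil dependence. The result includes the groomed girth, and it shows that for $1<a<2$ the leading-power evolution is independent of $a$.

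## 1 Introduction

Grooming removes the wide-angle soft radiation that obstructs precise calculations of jet substructure at the LHC. Kang, Lee, Liu and Ringer [1] studied its effect on the angularities [2]

$$\tau_a=\frac1{p_T}\sum_{j\in J}p_{Tj}\,\Delta R_{jJ}^{\,\alpha},\qquad \alpha\equiv2-a>0. \tag{1}$$

The sum covers the particles that survive soft drop [3]. This procedure undoes the Cambridge/Aachen (C/A) clustering of the jet and discards softer branches until a splitting satisfies

$$\frac{\min(p_{T1},p_{T2})}{p_{T1}+p_{T2}}>z_{\rm cut}\Big(\frac{\Delta R_{12}}R\Big)^\beta. \tag{2}$$

We use E-scheme recombination, and we measure $\Delta R_{jJ}$ from the standard axis of the groomed jet, which is the direction of its total momentum.

Ref. [1] reached NLL accuracy for $a<1$ and NNLL accuracy for $a=\beta=0$, building on [4,5]. It noted that the neglected recoil becomes important as $a\to1$. Later work raised the accuracy where recoil can be ignored. The two-loop soft anomalous dimensions are known numerically for general $a$ and $\beta$ [6]. The groomed jet mass is known at NNLL for general $\beta$ [7], and at N$^3$LL for $\beta=0$ in $e^+e^-$ collisions [8]. Recoil-free groomed angularities are known at NLL$'$ for general $\beta$ [9] and at NNLL for $\beta=0$ [10,11]. For $a\ge1$, these calculations avoid recoil by using the winner-take-all axis.

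Recoil has mostly been studied without grooming. Jet broadening was resummed at NLL in [12] and at NNLL in [13], and a semi-numerical NNLL method for event shapes was given in [14]. Closest to our work, Budhraja, Jain and Procura [15] factorized ungroomed $e^+e^-$ angularities with recoil for general $a$. They worked at one loop and calculated the jet function at zero recoil. Makris, Neill and Vaidya [16] showed that transverse momenta relative to a groomed axis obey Collins–Soper evolution. We know of no resummation beyond NLL for a recoil-sensitive groomed angularity.

Here we obtain that resummation for the whole family (1). We use rapidity evolution [17,18], and the familiar split of double emission into an inclusive part and a finite correction [6,14,19]. The new results are the kernel (18), the one-loop functions (25) and (26), and the NNLL formula (28).

There are two applications. A fit of $\alpha_s$ to several angularities can use one axis and one accuracy for every $a$. The girth, $a=1$, is also a standard probe of jet quenching and needs a precise $pp$ baseline.

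Section 2 derives the resummation, section 3 works out its limits and checks, and section 4 concludes.

## 2 Theoretical framework

We first derive the factorization formula, using the mode analysis customary in soft collinear effective theory. We then calculate the anomalous dimensions at two loops and the remaining functions at one loop.

All momenta and scales are in units of $p_T$. A particle has momentum fraction $z_j$, position $\boldsymbol\theta_j$ in the rapidity–azimuth plane, and transverse momentum $\mathbf k_j=z_j\boldsymbol\theta_j$. We write $\bar z=1-z$, $a_s=\alpha_s/4\pi$, $b_0=2e^{-\gamma_E}$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, and $C_i=C_F,C_A$ for $i=q,g$. The scheme is $\overline{\rm MS}$.

### 2.1 Groomed jet angularities with recoil

We work at leading power in the region

$$\tau_a\ll z_{\rm cut}R^\alpha,\qquad z_{\rm cut}\ll1,\qquad R\ll1. \tag{3}$$

The inclusive cross section is a convolution of parton distributions, hard functions and semi-inclusive jet functions $\mathcal G_c$ [1,5]. In the region (3), all radiation inside the jet at angles of order $R$ must be groomed away. It then affects neither the sum in (1) nor the groomed axis. By colour coherence, radiation at smaller angles sees only the colour charge $i$ of the jet core. This argument [4,5] does not use $a<1$, so

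$$\mathcal G_c=\sum_{i=q,g}N_{c\to i}\,K_i(\tau_a,\mu). \tag{4}$$

The factor $N_{c\to i}$ is independent of $\tau_a$ and $a$. In [1] it is the product $\mathcal H_{c\to i}S_i^{\notin\rm gr}$. It contains the non-global logarithms of $z_{\rm cut}$ and sets the quark and gluon normalizations. Our task is to calculate $K_i$.

The groomed jet consists of energetic collinear particles ($c$) and surviving collinear-soft particles ($s$), with total fraction $z_s\ll1$ for the latter. Put $\boldsymbol\theta=0$ along the total collinear momentum. The groomed axis then lies at $\mathbf q=\sum_s\mathbf k_j$, and

$$\tau_a=\sum_cz_j|\boldsymbol\theta_j-\mathbf q|^\alpha+\sum_sz_j\theta_j^\alpha. \tag{5}$$

We have dropped $\mathbf q$ in the second sum. For $\alpha\le1$ this changes it by at most $z_sq^\alpha$. For $\alpha>1$, Hölder's inequality bounds the change by $\alpha z_s^{1/\alpha}q\,[\sum_sz_j(\theta_j+q)^\alpha]^{1-1/\alpha}$. Since $q^\alpha\lesssim\tau_a$, the relative error is $O(z_s^{\min(1,1/\alpha)})$, which is a power correction for every $a$. The shift of the core also changes the angles in (2), but only by a relative amount $O(z_s)$. Dropping $\mathbf q$ in the first sum is what requires $a<1$, and we keep it there.

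Let $s$ be Laplace conjugate to $\tau_a$ and let $\mathbf b$ be Fourier conjugate to $\mathbf q$. Eq. (5) gives

$$\tilde K_i(s)=\int d^2b\;\hat J_i(s,b)\,\frac{S_i^{\rm gr}(s,b)}{S_i^0(s,b)}, \tag{6}$$

where

$$\hat J_i=\int\!\frac{d^2q}{(2\pi)^2}e^{-i\mathbf b\cdot\mathbf q}\Big\langle e^{-s\sum_cz_j|\boldsymbol\theta_j-\mathbf q|^\alpha}\Big\rangle,\qquad S_i^{\rm gr}=\Big\langle\prod_{j\ \rm kept}u_j\Big\rangle,\qquad u_j=e^{-sz_j^{1-\alpha}k_j^\alpha+i\mathbf b\cdot\mathbf k_j}. \tag{7}$$

The first bracket sums over the collinear final states of parton $i$. The second sums over the radiation from two light-like Wilson lines in its colour representation.

The function $S_i^0$ is $S_i^{\rm gr}$ with grooming switched off, and it removes the overlap of the two sectors. To see this, note that a collinear parton with $z\to0$ replaces $q^\alpha$ by $|\mathbf q+\mathbf k|^\alpha+z^{1-\alpha}k^\alpha$. After the Fourier transform this is exactly a factor $u_j$.

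At tree level $\hat J_i=p(b;s)$, where

$$p(\mathbf x;\sigma)=\int\frac{d^2k}{(2\pi)^2}\,e^{-\sigma k^\alpha-i\mathbf k\cdot\mathbf x}. \tag{8}$$

This function integrates to one and falls at least as fast as $x^{-2-\alpha}$. For $\alpha\le2$ it is positive, being the isotropic Lévy stable density.

The measurement in $S_i^0$ is a product over particles. Hence $\ln S_i^0$ is a sum over connected clusters, or webs [20], each weighted by $\prod u_j-1$. Label a cluster by its total fraction $z$. A boost along the jet maps it to $z=1$, leaves the $\mathbf k_j$ and the matrix element unchanged, and replaces $s$ by $sz^{1-\alpha}$. Therefore

$$\ln S_i^0=-\int_0^\infty\frac{dz}z\,\mathcal D_i(sz^{1-\alpha},b), \tag{9}$$

which defines the kernel $\mathcal D_i(\sigma,b)$. We split this integral at $z=\nu$ and set

$$\mathcal J_i=\hat J_i\exp\int_0^\nu\frac{dz}z\mathcal D_i,\qquad \mathcal S_i=S_i^{\rm gr}\exp\int_\nu^\infty\frac{dz}z\mathcal D_i,\qquad \tilde K_i=\int d^2b\,\mathcal J_i\mathcal S_i. \tag{10}$$

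The subtractions are made in the integrands. They cancel the rapidity divergence of $\hat J_i$ at $z\to0$ and that of $S_i^{\rm gr}$ at $z\to\infty$, where every emission passes (2). By construction,

$$\frac{\partial\ln\mathcal J_i}{\partial\ln\nu}=-\frac{\partial\ln\mathcal S_i}{\partial\ln\nu}=\mathcal D_i(s\nu^{1-\alpha},b;\mu). \tag{11}$$

This differs from ordinary rapidity evolution in that the right side depends on $\nu$.

A single soft emission passes (2) if $z>z_g(k)$, with

$$z_g(k)=\big(z_{\rm cut}\,k^\beta/R^\beta\big)^{1/(1+\beta)},\qquad \rho\equiv\frac{d\ln z_g}{d\ln k}=\frac\beta{1+\beta}. \tag{12}$$

Ultraviolet divergences arise at large $k$, where the weight of any surviving emission vanishes. They are therefore independent of $s$, $b$ and $a$. For $\mathcal D_i$ they are those of the Collins–Soper kernel $\mathcal D_i(0,b)$. Consistency with (11), together with boost invariance, then fixes

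$$\frac{d\mathcal D_i}{d\ln\mu}=2\Gamma,\qquad\frac{d\ln\mathcal J_i}{d\ln\mu}=2\Gamma\ln\nu+\gamma_J,\qquad\frac{d\ln\mathcal S_i}{d\ln\mu}=2\Gamma\ln\frac{z_g(\mu)}\nu+\gamma_S. \tag{13}$$

Here $\Gamma=\sum_n\Gamma_na_s^{n+1}$ is the cusp anomalous dimension [21], with $\Gamma_0=4C_i$ and $\Gamma_1=4C_i[(\frac{67}9-\frac{\pi^2}3)C_A-\frac{20}9T_Fn_f]$. The total $\mu$ dependence of $\tilde K_i$ does not involve $a$, as (4) requires.

### 2.2 The anomalous dimensions at two loops

**The kernel $\mathcal D_i$.** We start from the Collins–Soper kernel [18]. With $L=\ln(\mu^2b^2/b_0^2)$, it reads

$$F_i(b)=a_s\Gamma_0L+a_s^2\big(\tfrac12\beta_0\Gamma_0L^2+\Gamma_1L+d_2\big),\qquad d_2=C_i\big[(\tfrac{808}{27}-28\zeta_3)C_A-\tfrac{224}{27}T_Fn_f\big]. \tag{14}$$

Suppose first that each cluster is measured as one particle, with its total transverse momentum $\mathbf k$. Its weight is then a superposition of plane waves,

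$$e^{-\sigma k^\alpha+i\mathbf b\cdot\mathbf k}=\int d^2x\,p(\mathbf x;\sigma)\,e^{i(\mathbf b+\mathbf x)\cdot\mathbf k}.$$

The kernel is linear in the weight, and its counterterm is independent of $\mathbf x$. This inclusive measurement therefore gives the average $\int d^2x\,p(\mathbf x;\sigma)F_i(|\mathbf b+\mathbf x|)$.

The average replaces $L^n$ by a moment $L_n$. In terms of the azimuthally averaged weight $\bar u(k;\sigma,b)=e^{-\sigma k^\alpha}J_0(bk)$,

$$L_n(\sigma,b)=\int d^2x\,p(\mathbf x;\sigma)\ln^n\frac{\mu^2|\mathbf b+\mathbf x|^2}{b_0^2}=-\int_0^\infty dk\,\frac{\partial\bar u}{\partial k}\ln^n\frac{\mu^2}{k^2},\qquad n=1,2. \tag{15}$$

The second form follows from $-\int dk\,k^\eta\partial_kJ_0(bk)=(b_0/b)^\eta[1+O(\eta^3)]$. Integration by parts also gives $L_1=2\int\frac{dk}k[\Theta(k<\mu)-\bar u]$.

Through two loops, the true weight differs from the inclusive one only for two real partons. Let them carry fractions $\xi$ and $\bar\xi$ of the cluster, at angles in the ratio $1:r$ with $r<1$, and with relative azimuth $\phi\in(0,\pi)$. In units of the larger angle, define

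$$\theta_{12}^2=1+r^2-2r\cos\phi,\qquad t=\xi+\bar\xi r^2,\qquad\bar\theta^2=t-\xi\bar\xi\theta_{12}^2. \tag{16}$$

Here $\bar\theta$ is the angle of the summed momentum. The correlated emission probability is $a_s^2\frac{dz}z\frac{dk}k\,d\Phi$, with

$$d\Phi=32C_i\,r\,dr\,d\xi\,\frac{d\phi}\pi\left\{(C_A-2T_Fn_f)\frac{\xi\bar\xi(1-r^2)^2}{t^2\theta_{12}^4}+\frac{2T_Fn_f}{t\,\theta_{12}^2}+\frac{C_A}{\theta_{12}^2}\left[\frac{2\cos\phi}{r\xi\bar\xi}-\frac{2+(r+1/r)\cos\phi}t\right]\right\}. \tag{17}$$

This is the double-soft matrix element in Eq. (21) of [6], whose variables $a,b,t_{kl}$ equal $r$, $\xi/(\bar\xi r)$ and $\sin^2(\phi/2)$.

The true weight follows from the inclusive one by $\sigma\to w\sigma$, where $w=(\xi+\bar\xi r^\alpha)/\bar\theta^\alpha$. The $k$ integral of the difference is $\frac12[L_1(w\sigma,b)-L_1(\sigma,b)]$. Hence

$$\boxed{\ \mathcal D_i=a_s\Gamma_0L_1+a_s^2\Big\{\tfrac12\beta_0\Gamma_0L_2+\Gamma_1L_1+d_2+\tfrac12\!\int\! d\Phi\,\big[L_1(w\sigma,b)-L_1(\sigma,b)\big]\Big\}.\ } \tag{18}$$

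The last integral is bounded uniformly in $\sigma$ and $b$. Since $|J_0|\le1$,

$$|\sigma\partial_\sigma L_1|\le2\int\frac{dk}k\,\sigma k^\alpha e^{-\sigma k^\alpha}=\frac2\alpha, \tag{19}$$

so it suffices that $\int|d\Phi|\,|\ln w|$ converges. The function $\ln w$ vanishes linearly at $\xi=0,1$ and like $\theta_{12}^2$ in the collinear limit, which cancels the poles of (17). The remaining singularities, at $r\to0$ and $\bar\theta\to0$, are logarithmic and integrable.

**The collinear-soft anomalous dimension.** Consider a reference groomer that keeps a whole cluster when its totals satisfy $z>z_g(k)$. Because $\gamma_S$ is independent of the infrared measurement, we may give a kept cluster the weight $\Theta(k<k_0)$. By (15), the kernel $\mathcal D_0(k_0)$ for this weight is (14) with $L=\ln(\mu^2/k_0^2)$.

At transverse momentum $k$, the vetoed range of $\ln z$ has signed length $\ln[\nu/z_g(k_0)]-\rho\ln(k/k_0)$. Thus

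$$\ln\mathcal S_{\rm ref}=-\mathcal D_0(k_0)\ln\frac\nu{z_g(k_0)}+\rho\,G,\qquad G=\int_{k_0}^\infty\frac{dk}k\,\mathcal D_0(k). \tag{20}$$

The integral $G$ is performed before renormalization. At one loop the bare kernel is $a_s\Gamma_0e^{\epsilon L}(1/\epsilon-\pi^2\epsilon/12+\dots)$, and the integration multiplies it by $1/(2\epsilon)$. The renormalized result is $G=a_s\Gamma_0(L^2/4-\pi^2/24)+O(a_s^2)$. Using $2\partial_LG=\mathcal D_0$ and $da_s/d\ln\mu=-2\beta_0a_s^2$, we find

$$\frac{dG}{d\ln\mu}=\Gamma L+a_s^2\,g,\qquad g=d_2+\frac{\pi^2}3\beta_0C_i. \tag{21}$$

The reference groomer therefore has $\gamma_S=\rho g\,a_s^2$.

The C/A algorithm merges two partons before either joins the core when $\theta_{12}<r$. We denote this region by $\Theta_{\rm cl}=\Theta(r\cos\phi>\frac12)$. There the pair fails (2) if $z<z_g(k)$, as for the reference groomer. Elsewhere the partons are tested separately, and both fail if

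$$z<z_g(k)\,v^{-1/(1+\beta)},\qquad v=\max\big[\xi\bar\theta^\beta,\ \bar\xi(\bar\theta/r)^\beta\big].$$

The two thresholds differ by $\ln v/(1+\beta)$ in $\ln z$. For correlated emission, the reference groomer must be corrected outside $\Theta_{\rm cl}$. For independent emission, the product of single-emission terms must be corrected inside $\Theta_{\rm cl}$, with the opposite sign. Each emission has density $8C_ia_s\,d\ln z\,d\ln k$. We obtain $\gamma_S=\gamma_S^{(1)}a_s^2$ with

$$\gamma_S^{(1)}=\rho\,g+\frac1{1+\beta}\left[64C_i^2\int\frac{dr}r\frac{d\xi}{\xi\bar\xi}\frac{d\phi}\pi\,\Theta_{\rm cl}\ln v-\int d\Phi\,(1-\Theta_{\rm cl})\ln v\right]. \tag{22}$$

Both integrals converge, because $v\to1$ at $\xi=0,1$ and because $\theta_{12}\ge\frac12$ outside $\Theta_{\rm cl}$. Two-loop soft drop anomalous dimensions were first calculated in [4,6]. Eq. (22) gives the one needed in the scheme (10).

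**The collinear anomalous dimension.** The function $\mathcal J_i$ does not depend on the groomer, so we may determine $\gamma_J$ with the reference groomer at $\beta=0$. Then $\gamma_S=0$ and $d\ln\tilde K_i/d\ln\mu=2\Gamma\ln z_{\rm cut}+\gamma_J$.

In a two-jet event, the accompanying wide-angle soft function vetoes clusters with energy fraction above $z_{\rm cut}$. Averaging its logarithm over $z_{\rm cut}$ with weight $Ne^{-Nz_{\rm cut}}$ gives the logarithm of the threshold soft function. This average replaces $\ln z_{\rm cut}$ by $-\ln(Ne^{\gamma_E})$ in the anomalous dimension.

In threshold factorization [22], the $\mu$ dependence of the hard and soft functions is cancelled, for each leg, by the endpoint $-2\Gamma\ln(Ne^{\gamma_E})+2B$ of the DGLAP kernel. Therefore $\gamma_J=2B$, where $B=\sum_nB_na_s^{n+1}$ and [21]

$$\begin{aligned}B_0^q&=3C_F,& B_1^q&=C_F^2\big(\tfrac32-2\pi^2+24\zeta_3\big)+C_FC_A\big(\tfrac{17}6+\tfrac{22\pi^2}9-12\zeta_3\big)-C_FT_Fn_f\big(\tfrac23+\tfrac{8\pi^2}9\big),\\ B_0^g&=\beta_0,& B_1^g&=C_A^2\big(\tfrac{32}3+12\zeta_3\big)-\tfrac{16}3C_AT_Fn_f-4C_FT_Fn_f.\end{aligned} \tag{23}$$

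### 2.3 The groomed angularity distribution at NNLL

It remains to find the one-loop terms in

$$\mathcal S_i=1+a_s\mathcal S_i^{(1)},\qquad\mathcal J_i=p(b;s)+a_s\mathcal J_i^{(1)}. \tag{24}$$

For one emission the reference groomer is exact. We take (20) at $k_0=\mu$ and add the finite difference between the true and sharp weights:

$$\mathcal S_i^{(1)}=-8C_i\int_0^\infty\frac{dk}k\int_{z_g(k)}^\nu\frac{dz}z\Big[\Theta(k<\mu)-\bar u(k;sz^{1-\alpha},b)\Big]-\frac{\pi^2}6\rho\,C_i. \tag{25}$$

The $z$ integral is oriented. The $k$ integral converges at both ends, because along $z=z_g(k)$ the exponent in $\bar u$ scales as $k^{\alpha(1-\rho)+\rho}$, a positive power.

The collinear function is an integral over splitting functions [23]. Since the $\mathbf b$ integral is azimuthally symmetric, only the spin-averaged ones enter:

$$P_q=C_F\Big[\frac{1+\bar z^2}z-\epsilon z\Big],\qquad P_g=C_A\Big[\frac{2\bar z}z+z\bar z\Big]+T_Fn_f\Big[1-\frac{2z\bar z}{1-\epsilon}\Big].$$

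We used the $z\leftrightarrow\bar z$ symmetry of the measurement to put the gluon's soft pole at $z=0$. Before the Fourier transform, the one-loop term of $\hat J_i$ is

$$2\int_0^1dz\,P_i\int\frac{(\mu^2e^{\gamma_E})^\epsilon\,d^{2-2\epsilon}k}{\pi^{1-\epsilon}k^2}\,M,\qquad M=e^{-sz|\mathbf k/z-\mathbf q|^\alpha}\,e^{-s\bar z|\mathbf k/\bar z+\mathbf q|^\alpha}.$$

At $\nu=1$, Eq. (10) subtracts the same expression with $P_i\to2C_i/z$ and with $M$ replaced by its soft limit.

In both terms, add and subtract $e^{-sq^\alpha}\Theta(k<\mu)$. The added piece has $k$ integral $-1/\epsilon+O(\epsilon)$. It multiplies $2\int dz\,(P_i-2C_i/z)=-B_0-\epsilon c_i$, where $c_q=C_F$ and $c_g=\frac23T_Fn_f$. After renormalization it leaves $c_i\,p(b;s)$.

The rest is finite at $\epsilon=0$. Represent the two factors of $M$ by (8), with variables $\mathbf x$ and $\mathbf x'$. The Fourier transform in $\mathbf q$ sets $\mathbf x'=\mathbf b-\mathbf x$, and the remaining phase is $\mathbf k\cdot(z\mathbf b-\mathbf x)/(z\bar z)$. Now use

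$$\int\frac{d^2k}{\pi k^2}\big[e^{i\mathbf k\cdot\mathbf y}-\Theta(k<\mu)\big]=-\ln\frac{\mu^2y^2}{b_0^2}.$$

At $\nu=1$ this gives

$$\begin{aligned}\mathcal J_i^{(1)}&=c_i\,p(b;s)+2\int_0^1dz\Big[\frac{2C_i}z\,p(b;s)L_1(sz^{1-\alpha},b)-P_i(z)\Lambda(z)\Big],\\ \Lambda(z)&=\int d^2x\;p(\mathbf x;zs)\,p(\mathbf b-\mathbf x;\bar zs)\,\ln\frac{\mu^2|\mathbf x-z\mathbf b|^2}{(b_0z\bar z)^2}.\end{aligned} \tag{26}$$

As $z\to0$, the first density becomes narrow. Rescaling $\mathbf x\to z\mathbf x$ shows that $\Lambda\to p(b;s)L_1(sz^{1-\alpha},b)$ up to a positive power of $z$, so the $z$ integral converges. Eqs. (25) and (26) reproduce the one-loop terms of (13).

We now choose scales. Let $\kappa(\sigma,b)=\mu e^{-L_1/2}$ be the scale at which $L_1$ vanishes. It equals $(\sigma e^{\gamma_E})^{-1/\alpha}$ at $b=0$ and $b_0/b$ at $\sigma=0$. We take

$$\mu_J=s^{-1/\alpha},\qquad\mu_z=\kappa(sz^{1-\alpha},b),\qquad z_*=z_g(\mu_{z_*}),\qquad\mu_S=\mu_{z_*}. \tag{27}$$

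The equation for $z_*$ has a unique solution because $d\ln[z/z_g(\mu_z)]/d\ln z$ has a positive lower bound. For $\alpha>1$, Eq. (19) gives the bound $1-\rho(\alpha-1)/\alpha$. For $\alpha\le1$ the bound is $1$: there $L_1$ is a positive average of $\ln[\mu^2\max(b,x)^2/b_0^2]$, and so it increases with $\sigma$. In the region (3), the solution satisfies $z_*\lesssim z_{\rm cut}$ and $\mu_S/z_*\ll R$, as assumed for the collinear-soft mode.

Solving (11) and (13) gives our main result,

$$\boxed{\ \tilde K_i(s,\mu)=\int d^2b\,\Big[p(b;s)+a_s(\mu_J)\,\mathcal J_i^{(1)}\big|_{\mu_J}\Big]\Big[1+a_s(\mu_S)\,\mathcal S_i^{(1)}\big|_{\mu_S,\,\nu=z_*}\Big]\,e^{E},\ } \tag{28}$$

$$E=\int_{\mu_J}^\mu\frac{d\mu'}{\mu'}2B+\int_{\mu_S}^\mu\frac{d\mu'}{\mu'}\Big[2\Gamma\ln\frac{z_g(\mu')}{z_*}+\gamma_S\Big]-\int_{z_*}^1\frac{dz}z\Big[\mathcal D_i(sz^{1-\alpha},b;\mu_z)+\int_{\mu_z}^\mu\frac{d\mu'}{\mu'}2\Gamma\Big]. \tag{29}$$

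The cusp anomalous dimension and the running coupling are taken at three loops [21].

No large logarithms remain in the boundary terms:

- At $\mu=\mu_z$, $L_2$ is a continuous function of $b^\alpha/\sigma$ with limits $2\pi^2/(3\alpha^2)$ and $0$. With (19), the two-loop coefficient of $\mathcal D_i$ is therefore bounded.
- $\mathcal S_i^{(1)}$ depends only on $sz_*^{1-\alpha}\mu_S^\alpha$ and $b\mu_S$, and the larger of these is of order one.
- $\mathcal J_i^{(1)}$ is $s^{-2/\alpha}$ times a function of $bs^{-1/\alpha}$ that is finite at $b=0$ and integrable at large $b$.

The omitted terms are the four-loop cusp and running, the three-loop $B$, $\gamma_S$ and $\mathcal D_i$, and the two-loop constants. For $\alpha_s\ln s\sim1$, each gives a relative correction $O(\alpha_s^2)$. Eq. (28) is thus NNLL accurate. All its ingredients are continuous in $\alpha$, with no pole at $a=1$.

The cumulative distribution is $\Sigma_i(\tau_a)=\int\frac{ds}{2\pi is}e^{s\tau_a}\tilde K_i(s)$. For this inversion the scales can be fixed at $s=1/\tau_a$, with $L_1$ retained in (18).

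## 3 Phenomenology

We now extract the analytic consequences of (28) and compare them with known results.

**Fixed order.** At $O(\alpha_s)$ the $b$ integral sets $\mathbf q=0$ in the collinear term and multiplies the soft weight by $e^{-sk^\alpha}$. Suppressing the dimensional regulator,

$$\tilde K_i^{(1)}=2\int\frac{dk^2}{k^2}\left[\int_0^1dz\,P_i\,e^{-sk^\alpha(z^{1-\alpha}+\bar z^{1-\alpha})}-\int_0^{z_g(k)}dz\,\frac{2C_i}z\,e^{-sk^\alpha(z^{1-\alpha}+1)}\right].$$

The first exponent contains the exact two-parton angularity, and the second term removes the groomed region.

A recoil-free factorization omits the "$+1$" in the second exponent. For $\beta=0$ and $a<1$, it therefore misses

$$\delta\ln\tilde K_i=\frac{2\alpha_sC_i}{\pi\alpha}\int_0^{z_{\rm cut}}\frac{dz}z\ln(1+z^{1-a})=-\frac{2\alpha_sC_i}\pi\,\frac{{\rm Li}_2(-z_{\rm cut}^{1-a})}{(2-a)(1-a)}. \tag{30}$$

This term is not suppressed by a power of $\tau_a$, and it diverges as $a\to1$. For $a=\frac12$ and $z_{\rm cut}=0.1$, values used in [1], it equals $0.78\,\alpha_sC_i/\pi$. Eq. (28) includes it and resums it when it becomes large.

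**The range $a<1$.** Here $\sigma=sz^{1-\alpha}$ grows at small $z$. Up to positive powers of $z_*$, the $b$ dependence is confined to $z\sim1$ and can be absorbed into the collinear function. We recover the factorization of [1], with $S_i^{\rm gr}=\mathcal S_i\exp(-\int_\nu^\infty\frac{dz}z\mathcal D_i)$ at $b=0$.

This $z$ integral has the form of $G$ in (20), with $d\ln z=\frac\alpha{\alpha-1}d\ln k_0$. The last term of (18) equals $\frac1\alpha\int d\Phi\ln w$ at $b=0$. The two-loop non-cusp anomalous dimension of $S_i^{\rm gr}$ is therefore

$$\gamma^{{\rm gr},(1)}=\gamma_S^{(1)}-\frac{\alpha g+\int d\Phi\ln w}{\alpha-1}. \tag{31}$$

The ingredients of this limit were already available [6], so we use it as a check. At $a=0$, Eqs. (17) and (32) of [6] imply $\int d\Phi\ln w=-\frac{4\pi^2}3\beta_0C_i$. At $\beta=0$, the first integral in (22) factorizes:

$$64C_i^2\int_0^1\frac{d\xi}{\xi\bar\xi}\ln\max(\xi,\bar\xi)\int_0^{\pi/3}\frac{d\phi}\pi\ln(2\cos\phi)=-\frac{16\pi}3{\rm Cl}_2\Big(\frac\pi3\Big)C_i^2\simeq-17.005\,C_i^2,$$

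in agreement with [4,24]. The second integral in (22) is the non-Abelian clustering term evaluated numerically in [4], and it contributes $C_i(4.65C_A+7.02T_Fn_f)$. Eq. (31) then becomes

$$C_i\Big[-17.005\,C_i+\big(-55.20+\tfrac{22\pi^2}9+56\zeta_3\big)C_A+\big(23.61-\tfrac{8\pi^2}9\big)T_Fn_f\Big].$$

This matches [1] for quarks. For gluons, the first term must carry $C_A^2$ rather than the $C_AC_F$ printed there.

At $a=0$ the density $p$ is Gaussian, and $\Lambda=p(b;s)\ln[\mu^2se^{\gamma_E}/(z\bar z)]$. Undoing the subtraction in (10), Eq. (26) gives the known Laplace-space jet mass constants $C_F(7-\frac{2\pi^2}3)$ and $C_A(\frac{67}9-\frac{2\pi^2}3)-\frac{20}9T_Fn_f$ [25].

**The girth, $a=1$.** The kernel is now independent of $z$. With $\lambda=\sqrt{s^2+b^2}$,

$$-\int_0^\infty dk\,k^\eta\partial_k\bar u=\Gamma(1+\eta)\Big(\frac{\lambda+s}2\Big)^{-\eta}{}_2F_1\Big(\eta,\eta;1;\frac{s-\lambda}{s+\lambda}\Big).$$

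Expanding in $\eta$ gives

$$\begin{gathered}p=\frac s{2\pi\lambda^3},\qquad\kappa=\frac{b_0}{\lambda+s},\qquad L_2=L_1^2+\frac{2\pi^2}3+8\,{\rm Li}_2\Big(\frac{s-\lambda}{s+\lambda}\Big),\\ \mathcal S_i^{(1)}=-4C_iL_1\ln\frac\nu{z_g(\mu)}-\rho\,C_i\Big(L_2+\frac{\pi^2}6\Big).\end{gathered} \tag{32}$$

The exponent reduces to

$$E=\int_{\mu_J}^\mu\frac{d\mu'}{\mu'}2B+\int_\kappa^\mu\frac{d\mu'}{\mu'}\big[2\Gamma\ln z_g(\mu')+\gamma_S\big]+\mathcal D_i(s,b;\kappa)\ln z_g(\kappa). \tag{33}$$

Here $\mathcal D_i$ is twice the broadening anomaly exponent, which [13] expresses through polylogarithms and elliptic integrals.

That paper also provides a check in the presence of recoil. At $b=0$ the integral in (26) is elementary:

$$\frac\Lambda p=L_1+\frac{y\ln y}{1-y},\qquad y=4z\bar z,\qquad\text{so that}\qquad\frac{\mathcal J_q^{(1)}}p=C_F(3L_1+7+4\ln2).$$

A hemisphere boundary corresponds to $\rho=1$ in (32). Combining the two results and removing the anomaly term reproduces the one-loop remainder function of [13], Eq. (40) there, at $b=0$.

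**The range $1<a<2$.** Now $\sigma$ vanishes at small $z$, so $\mathcal D_i\to F_i(b)$. The integral $\int_0^1\frac{dz}z(\mathcal D_i-F_i)$ converges and can be absorbed into $\mathcal J_i$. What remains is independent of $a$. With $k_b=b_0/b$, it is

$$U(b)=\Big[1-\frac{\pi^2}6\rho C_ia_s(k_b)\Big]\exp\Big\{\int_{k_b}^\mu\frac{d\mu'}{\mu'}\big[2\Gamma\ln z_g(\mu')+\gamma_S\big]+a_s^2(k_b)\,d_2\ln z_g(k_b)\Big\}.$$

Set $k_\tau=\tau_a^{1/\alpha}$ and $\eta=-2\Gamma(\alpha_s(k_\tau))\ln z_g(k_\tau)$, and assume $0<\eta<2$. The tree-level collinear function imposes $q<k_\tau$. In the one-loop term it is enough to use the local form $q^{\eta-1}dq$ of the recoil distribution. Write $\mathbf k=qx$ with $x$ complex, so that the collinear angularity is $q^\alpha h$, with

$$h=z|x/z-1|^\alpha+\bar z|x/\bar z+1|^\alpha.$$

The $q$ integral then gives $h^{-\eta/\alpha}$. The soft subtraction gives $|1+x|^{-\eta}$, and the $\Theta(k<\mu)$ term at $\mu=k_\tau$ gives $m=\min(1,|x|^{-\eta})$. Up to positive powers of $z_*$, the NNLL result is

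$$\Sigma_i=\big[1+a_s(k_\tau)\,\mathcal C_i(a,\eta)\big]\exp\Big(\int_{k_\tau}^\mu\frac{d\mu'}{\mu'}2B\Big)\int_0^\infty db\,k_\tau J_1(bk_\tau)\,U(b), \tag{34}$$

$$\mathcal C_i=c_i+2\int_0^1dz\int\frac{d^2x}{\pi|x|^2}\Big\{P_i(z)\big[h^{-\eta/\alpha}-m\big]-\frac{2C_i}z\big[|1+x|^{-\eta}-m\big]\Big\}. \tag{35}$$

At NLL, all groomed angularities with $1<a<2$ thus share one distribution in $\tau_a^{1/(2-a)}$, as is known for ungroomed ones [26]. At NNLL they differ only through $\mathcal C_i$.

At NLL, the $b$ integral in (34) equals $U(b_0/k_\tau)\,e^{-\gamma_E\eta}\,\Gamma(1-\eta/2)/\Gamma(1+\eta/2)$. Its pole at $\eta=2$ comes from $b\to0$ and is caused by the expansion $\sigma\to0$. The full formula (28) has no such pole, because $\kappa(\sigma,b)$ stays finite as $b\to0$.

**Nonperturbative region.** For $a<1$ the lowest scale is $\mu_S$, as in [1]. For $a\ge1$ it is of order $\mu_J$, so hadronization becomes important at $\tau_a\sim(\Lambda_{\rm QCD}/p_T)^{2-a}$, whatever the grooming parameters. The $b$ integral needs a prescription at the Landau pole. Up to logarithms, the affected tail of $p(b;s)$ has weight at most of order $s(\Lambda_{\rm QCD}/p_T)^{2-a}$.

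## 4 Conclusions

We have extended the resummation of groomed angularities with the standard axis from $a<1$ to the full safe range $a<2$, at NNLL accuracy for every $\beta\ge0$ and for both jet flavours. The kernel (18) connects the recoil-free regime, jet broadening and Collins–Soper evolution. The girth, and the exponent $a=3/2$ of the Les Houches angularity, can therefore be treated at this accuracy without changing the axis.

The result has the following limits.

- NNLL accuracy refers to the function $K_i$, which contains all dependence on $\tau_a$. We have not resummed the non-global logarithms of $z_{\rm cut}$ in $N_{c\to i}$.
- Corrections of order $z_{\rm cut}$ and the transition region $\tau_a\sim z_{\rm cut}R^{2-a}$ require a separate treatment.
- Several ingredients are given as convergent integrals, which we have not evaluated numerically. We have made no comparison with simulations or data.
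- The axis is that of the groomed jet. The ALICE measurement [27] uses the ungroomed axis, for which discarded radiation also contributes to the recoil.

Numerical evaluation of (28) and matching to fixed order are the next steps. For quark jets with $\beta=0$ and $1<a<2$, the anomalous dimensions needed for N$^3$LL follow from known results, including the numerical extraction used in [8]. Only the two-loop boundary terms would remain to be calculated.

## References

[1] Z.-B. Kang, K. Lee, X. Liu, F. Ringer, arXiv:1811.06983.

[2] C. F. Berger, T. Kucs, G. Sterman, hep-ph/0303051.

[3] A. J. Larkoski, S. Marzani, G. Soyez, J. Thaler, arXiv:1402.2657; M. Dasgupta, A. Fregoso, S. Marzani, G. P. Salam, arXiv:1307.0007.

[4] C. Frye, A. J. Larkoski, M. D. Schwartz, K. Yan, arXiv:1603.09338.

[5] Z.-B. Kang, K. Lee, X. Liu, F. Ringer, arXiv:1803.03645.

[6] G. Bell, R. Rahn, J. Talbert, arXiv:1805.12414.

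[7] H. S. Hannesdottir, A. Pathak, M. D. Schwartz, I. W. Stewart, arXiv:2210.04901.

[8] A. Kardos, A. J. Larkoski, Z. Trócsányi, arXiv:2002.00942 and arXiv:2002.05730.

[9] S. Caletti et al., arXiv:2104.06920.

[10] M. Dasgupta, B. K. El-Menoufi, J. Helliwell, arXiv:2211.03820.

[11] M. van Beekveld, M. Dasgupta, B. K. El-Menoufi, J. Helliwell, P. F. Monni, arXiv:2307.15734.

[12] Yu. L. Dokshitzer, A. Lucenti, G. Marchesini, G. P. Salam, hep-ph/9801324.

[13] T. Becher, G. Bell, arXiv:1210.0580.

[14] A. Banfi, H. McAslan, P. F. Monni, G. Zanderighi, arXiv:1412.2126.

[15] A. Budhraja, A. Jain, M. Procura, arXiv:1903.11087.

[16] Y. Makris, D. Neill, V. Vaidya, arXiv:1712.07653.

[17] J.-Y. Chiu, A. Jain, D. Neill, I. Z. Rothstein, arXiv:1202.0814.

[18] T. Becher, M. Neubert, arXiv:1007.4005.

[19] C. W. Bauer, A. V. Manohar, P. F. Monni, arXiv:2012.09213; E. P. Byrne, J. R. Gaunt, arXiv:2609.10716.

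[20] J. G. M. Gatheral, Phys. Lett. B 133 (1983) 90; J. Frenkel, J. C. Taylor, Nucl. Phys. B 246 (1984) 231.

[21] S. Moch, J. A. M. Vermaseren, A. Vogt, hep-ph/0403192 and hep-ph/0404111.

[22] T. Becher, M. Neubert, G. Xu, arXiv:0710.0680.

[23] M. Ritzmann, W. J. Waalewijn, arXiv:1407.3272.

[24] D. Anderle, M. Dasgupta, B. K. El-Menoufi, M. Guzzi, J. Helliwell, arXiv:2007.10355.

[25] T. Becher, M. Neubert, hep-ph/0603140; T. Becher, G. Bell, arXiv:1008.1936.

[26] A. Banfi, G. P. Salam, G. Zanderighi, hep-ph/0407286; A. J. Larkoski, G. P. Salam, J. Thaler, arXiv:1305.0007.

[27] ALICE Collaboration, arXiv:2107.11303.
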